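\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{Time and band limiting characterizes bispectrality for ordinary and exceptional orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\wcl}{w_{\rm cl}}

\begin{document}
\maketitle

\begin{abstract}
Consider orthogonal polynomials for an arbitrary positive measure, with finitely many degrees allowed to be missing. It is proved that their time and band limiting operators commute with differential operators of bounded order if and only if the polynomials satisfy both a differential equation and a finite recurrence relation. A commuting operator of order $2m$ forces a recurrence of at most $2m+1$ terms. As concrete cases, the property singles out the Hermite, Laguerre and Jacobi weights among measures without atoms when no degree is missing, and the least order for the $X_j$ polynomials is exactly $2j+2$.
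\end{abstract}
\vskip 3mm
Keywords: exceptional orthogonal polynomials, recurrence relations, bispectrality, time and band limiting
\\[3mm]
Mathematics Subject Classification: 33C45, 33C47, 42C05

\section{Introduction}

The exceptional orthogonal polynomials (XOPs) of G\'omez-Ullate, Kamran and Milson \cite{GKM} are eigenfunctions of a second-order differential operator, although finitely many degrees are absent from the sequence. Miki and Tsujimoto \cite{MT} showed that the $X_j$ families, built from a seed polynomial $\tau$ of degree $j$, satisfy
\begin{equation}\label{MT}
\Bigl(\int\tau(x)\,dx\Bigr)P_n(x)=\sum_{k=n-j-1}^{n+j+1}\beta_{n,k}P_k(x).
\end{equation}
Relations of this kind are now known for the multi-indexed families as well \cite{Duran,GKKM,Odake}. The XOPs are therefore \emph{bispectral}: they solve one eigenvalue problem in $x$ and another in $n$.

Duistermaat and Gr\"unbaum \cite{DG} introduced bispectrality in order to understand an accident found by Slepian, Landau and Pollak \cite{SP}: the integral operator that limits a signal in both time and frequency commutes with a differential operator. For orthonormal polynomials $P_n$ with measure $\mu$, the corresponding operator is
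\begin{equation}\label{T}
(Tf)(x)=\int_S\Bigl(\sum_{n\le N}P_n(x)P_n(y)\Bigr)f(y)\,d\mu(y).
\end{equation}
Gr\"unbaum \cite{Gr} found a commuting second-order operator for the classical polynomials when $S$ is a half-line. Castro, Gr\"unbaum and Zurri\'an \cite{CGZ} treated examples of XOPs. Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ}, building on \cite{CY}, proved that a commuting operator exists for self-adjoint bispectral Darboux transformations of the classical families, with an upper bound on its order.

All these results say that bispectrality is \emph{sufficient}. The converse results known to us concern convolution kernels and operators of order two (see \cite{GH} and its references). They do not say whether a recurrence such as \eqref{MT} is the reason for the commutation or only one way to obtain it.

Here we prove the converse for polynomial systems, for operators of every order and with no assumption on the measure:
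\[
\text{commuting operators of bounded order}\iff\text{differential equation and finite recurrence}.
\]
The left side is needed only for two half-lines $S$ and infinitely many $N$. A single set $S$ already forces the recurrence, with
\[
\text{number of terms}\ \le\ \text{order of the commuting operator}+1 .
\]
For the $X_j$ families equality is attained, and \eqref{MT} is the limit of the commuting operator as $N\to\infty$.

Section 2 sets up the problem and studies the differential operators that are symmetric on a space of polynomials. Section 3 states and proves the two main theorems. Section 4 applies them to the ordinary and the $X_j$ Hermite, Laguerre and Jacobi polynomials, and \S5 records what remains open.

\section{Polynomial systems and symmetric operators}

All differential operators have real coefficients, and $\partial=d/dx$. We write $\langle f,g\rangle_\nu=\int fg\,d\nu$. The degree of a rational function is its order of growth at infinity.

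\subsection{Time and band limiting}

A \emph{polynomial system} $(\mu,U)$ consists of a positive Borel measure $\mu$ on $\R$, with finite moments and infinite support, and a subspace $U\subset\R[x]$ of finite codimension. The degrees occurring in $U$ form a cofinite set $\NN\subset\mathbb Z_{\ge0}$. Let $P_n$ $(n\in\NN)$ be the orthonormal basis of $U$ with $\deg P_n=n$, and let $U_N$ be the span of the $P_n$ with $n\le N$. Ordinary orthogonal polynomials are the case $U=\R[x]$.

The system is \emph{bispectral} if the following two conditions hold.
\begin{itemize}
\item The $P_n$ are eigenfunctions of a differential operator other than a constant.
\item $\Theta U\subset U$ for some nonconstant polynomial $\Theta$.
\end{itemize}
By orthogonality, the second condition is the same as a recurrence with constant coefficients,
\begin{equation}\label{rec}
\Theta(x)P_n(x)=\sum_{|k-n|\le\deg\Theta}\beta_{n,k}P_k(x).
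\end{equation}

Let $S$ be a Borel set such that $\mu_1=\mu|_S$ and $\mu_2=\mu-\mu_1$ both have infinite support. This is assumed of every set $S$ below. The operator \eqref{T} has range $U_N$, and
\[
\langle Tf,g\rangle_\mu=\langle f,g\rangle_{\mu_1}\qquad(g\in U_N).
\]
Its orthogonal eigenbases in $U_N$ are thus the bases that are orthogonal for both $\mu$ and $\mu_1$.

We call $D$ a \emph{Slepian operator} for $(N,S)$ if $D$ is a differential operator on some interval, is not a constant, and has the members of such a basis as eigenfunctions. Equivalently, $D$ is not a constant, maps $U_N$ into itself, and is symmetric on $U_N$ for both $\mu_1$ and $\mu_2$. In particular, every nonconstant $\mu_1$-symmetric differential operator that commutes with $T$ on $U_N$ is a Slepian operator. Its order is positive.

The system has the \emph{Slepian property of order $r$ on $S$} if there is a Slepian operator of order at most $r$ for infinitely many $N$. Some bound on the order is needed, since $U_N$ is always annihilated by an operator of order $\dim U_N$.

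If $D=\sum c_i\partial^i\neq0$ has rational coefficients, its \emph{height} is $\hgt D=\max_i(\deg c_i-i)$. With $l=\hgt D$ we have
\[
Dx^n=q(n)x^{n+l}+\text{terms of lower degree},
\]
where the \emph{top symbol} $q$ is a nonzero polynomial of degree at most the order of $D$.

\begin{lmm}\label{finite}
Fix $r$ and $S$. There is a finite-dimensional space $\EE$ of operators with rational coefficients and order at most $r$ such that:
\begin{itemize}
\item each member of $\EE$ maps $U$ into $U$ and is symmetric on $U$ for $\mu_1$ and $\mu_2$;
\item $\EE$ contains the constants and, for all large $N$, every Slepian operator of order at most $r$.
\end{itemize}
\end{lmm}

\begin{proof}
Fix independent $f_0,\dots,f_r\in U$. Let $D$ have order at most $r$ and preserve $U_N$, with $N$ large. Cramer's rule, applied to $Df_0,\dots,Df_r$, shows that the coefficients of $D$ are polynomials divided by the Wronskian of the $f_i$. If $\hgt D>r$, the top symbol has the $r+1$ roots $N-r,\dots,N$, which is impossible. So $D$ lies in a finite-dimensional space independent of $N$.

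In this space consider the operators that map $U_n$ into $U$ and are symmetric on $U_n$ for $\mu_1$ and $\mu_2$. They form a subspace that decreases with $n$, and hence is eventually constant. Let $\EE$ be its final value.
\end{proof}

\subsection{The weight function}

\begin{lmm}\label{pearson}
Let $\nu$ be a positive measure with finite moments and infinite support. Let $D$ have rational coefficients and order $r\ge1$, map $U$ into $U$, and be $\nu$-symmetric on $U$. Then there are a finite set $Z\subset\R$ and a rational function $\ell$, the latter determined by $D$, such that
\[
d\nu=w\,dx,\qquad w'=\ell w\qquad\text{on }\R\setminus Z .
\]
Moreover $r=2m$ is even, and there are rational functions $b_j$ with
\begin{equation}\label{normal}
D=\sum_{j=0}^m(-1)^j(\partial+\ell)^j\,b_j\,\partial^j .
\end{equation}
\end{lmm}

\begin{proof}
Choose a polynomial $\omega\neq0$ such that $D\circ\omega$ has polynomial coefficients, and put
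\[
\widetilde D=\omega\circ D\circ\omega=a\partial^r+b\partial^{r-1}+\cdots .
\]
The bilinear form $\beta(f,g)=\langle\widetilde Df,g\rangle_\nu-\langle f,\widetilde Dg\rangle_\nu$ on $\R[x]$ vanishes when $\omega f,\omega g\in U$, so it has finite rank. Let $\widetilde D^\dagger$ be the Lagrange adjoint, and define distributions $u_i$ by
\[
(\widetilde Df)\nu-\widetilde D^\dagger(f\nu)=\sum_{i=0}^rf^{(i)}u_i .
\]
Each $u_i$ is a sum of derivatives of polynomial multiples of $\nu$. It therefore acts on polynomials, and $\beta(f,g)=\sum_iu_i(f^{(i)}g)$.

We claim that some polynomial $\pi\ne0$ makes every $\pi u_i$ vanish on $\R[x]$. Suppose $\pi$ does this for $i>k$. The form $\beta(f,\pi g)$ has finite rank. The operation that sends a form $\beta_1$ to $\beta_1(xf,g)-\beta_1(f,xg)$ keeps the rank finite, and $k$ applications turn $\beta(f,\pi g)$ into $k!\,(\pi u_k)(fg)$. Hence some polynomial $f\neq0$ makes $f\pi u_k$ vanish on $\R[x]$. The claim follows by descending induction.

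If $r$ were odd, then $u_r=2a\nu$ and $\int(\pi a)^2d\nu=0$, which is false. So $r$ is even and $u_{r-1}=2b\nu-r(a\nu)'$. Put $A=r\pi a$ and $C=2\pi b+r\pi'a$. Then
\[
\int(nAx^{n-1}+Cx^n)\,d\nu=0\qquad(n\ge0).
\]
In this recurrence for the moments, the highest moment has a nonzero polynomial in $n$ as its coefficient, and all coefficients are $O(n)$. Hence the $n$th moment is $O(M^nn!)$ for some $M$, and $\int e^{\epsilon|x|}d\nu<\infty$ for some $\epsilon>0$.

The Fourier transform of $\pi u_i$ is then analytic in a strip, and all its derivatives vanish at $0$. So $\pi u_i=0$ as a distribution. Let $Z$ be the set of real zeros of $\pi a\omega$. Off $Z$, the equation $u_{r-1}=0$ gives $d\nu=w\,dx$ and $w'=\ell w$, with $\ell=2b/(ra)-a'/a$. This expression does not depend on $\omega$.

There is a component of $\R\setminus Z$ on which $w\ne0$, and there the equations $u_i=0$ say that $wD$ is formally self-adjoint. Subtracting the terms $(-1)^j\partial^jb_jw\partial^j$ one at a time from $wD$ gives \eqref{normal}.
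\end{proof}

On each component of $\R\setminus Z$ the density $w$ is either positive or identically zero. A \emph{break} of $\nu$ is a real point at which $w$ is positive on one side and zero on the other.

For \eqref{normal} the Lagrange identity reads $w(gDf-fDg)=B(f,g)'$, where
\begin{equation}\label{B}
B(f,g)=\sum_{0\le i<j\le m}(-1)^{i+j}\Bigl[(b_jwf^{(j)})^{(j-1-i)}g^{(i)}-(b_jwg^{(j)})^{(j-1-i)}f^{(i)}\Bigr].
\end{equation}
For polynomials $f,g$, this is $w$ times a rational function. Since $w'/w$ is rational and $w$ has finite moments, $B(f,g)$ tends to $0$ at $\pm\infty$. It also tends to $0$ at a point of $Z$ where $f$ vanishes to a sufficiently high order, and an atom at such a point contributes nothing to $\int(gDf-fDg)\,d\nu$. We use these facts whenever we integrate by parts.

\subsection{Behaviour at finite points}

For $c\in\C$, let $\Sigma_c$ be the set of orders of vanishing at $c$ of the nonzero elements of $U\otimes\C$. It omits $g_c\le\codim U$ nonnegative integers. These order sets were used for second-order operators in \cite{GGM}.

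\begin{lmm}\label{local}
In the situation of Lemma \ref{pearson}, the following hold.
\begin{enumerate}
\item[(a)] The coefficient $b_m$ is a polynomial. If $\ell$ has a multiple pole at $c$, then $\ord_cb_m\ge2m$.
\item[(b)] If $b_m(c)\ne0$, the residue of $\ell$ at $c$ is $-2g_c$.
\item[(c)] If $c$ is real and $\ord_cb_m<m$, then $w$ is given on both sides of $c$ by one meromorphic function. In particular, $\ord_cb_m\ge m$ at every break.
\end{enumerate}
\end{lmm}

\begin{proof}
Take $c=0$, and write $Dx^s=q(s)x^{s-d}+\text{higher terms}$, with $q\not\equiv0$. Then
\[
d\ge2m-\ord_0b_m,\qquad\deg q\le2m .
\]
As $DU\subset U$, the polynomial $q$ vanishes on $R=\Sigma_0\setminus(\Sigma_0+d)$. If $d>0$, then $R$ contains the least element of $\Sigma_0$ in each residue class modulo $d$. So in all cases $d\le|R|\le\deg q$. This shows that $b_m$ has no pole. The same argument applies to operators of order zero that preserve $U$.

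Write $[s]_j=s(s-1)\cdots(s-j+1)$. Suppose $\ell$ has a pole of order $\kappa\ge2$. The $j$th term of \eqref{normal} sends $x^s$ to a series that starts with a nonzero multiple of $[s]_jx^{s-j(\kappa+1)+\ord_0b_j}$. The polynomials $[s]_j$ are independent, so these leading terms cannot cancel. Hence
\[
m(\kappa+1)-\ord_0b_m\le d\le\deg q\le m,
\]
which proves (a).

In (b) and (c) we therefore have $\ell=\gamma/x+O(1)$. The same computation now gives $d=\max_j(2j-\ord_0b_j)$, and $q$ is a linear combination of the polynomials $[s]_j[s^*]_j$, where
\[
s^*=d-1-\gamma-s .
\]
In particular $q(s)=q(s^*)$.

If $b_m(0)\ne0$, then $d=2m=|R|$. So $R$ is the set of all roots of $q$, and $\Sigma_0$ is the union of $d$ progressions of step $d$ that start at the points of $R$. The sum of the roots is thus $d(d-1)/2+dg_0$. By the symmetry it also equals $d(d-1-\gamma)/2$. This proves (b).

For (c) we have $d>m$. Replacing $D$ by a power, we may suppose that $d-m$ is as large as we wish. Let $R_0$ be the set of simple roots of $q$ in $R\cap R^*$. Counting roots with multiplicity gives $2|R|-|R_0|\le2m$, so
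\[
|R_0|\ge2(d-m).
\]
Also $R_0^*=R_0$, and in particular $\gamma$ is an integer.

Let $\pi$ be a polynomial with $\pi(0)\ne0$ that vanishes to a high order at the other points of $Z$. The elements of $U\cap\pi\R[x]$ attain all orders at $0$ with at most $\codim U$ exceptions. We can therefore find $s\in R_0$ with $s,s^*\ge1$, and $f=x^s+\cdots$, $g=x^{s^*}+\cdots$ in $U\cap\pi\R[x]$. An atom at $0$ contributes nothing, because $f(0)=g(0)=0$. So the symmetry of $D$ says that $B(f,g)$ has equal limits at $0$ from the two sides.

By \eqref{B}, for any exponents $s,t$,
\[
B(x^s,x^t)=w\,x^{s+t-d+1}\bigl(C(s,t)+O(x)\bigr)
\]
with a polynomial $C$. Differentiating gives $(s-t^*)C(s,t)=q(s)-q(t^*)$. Hence $C(s,s^*)=q'(s)\neq0$ and
\[
B(f,g)=wx^{-\gamma}\bigl(q'(s)+O(x)\bigr).
\]
So $wx^{-\gamma}$ has equal one-sided limits. It solves a first-order equation that is regular at $0$, and is therefore analytic there.
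\end{proof}

\subsection{Behaviour at infinity}

Put $\delta=2$ if $\ell=O(1/x)$, and $\delta=1-\deg\ell$ otherwise. Fix a real rational function $\sigma$ of degree $\delta$, and set
\[
M_j(a)=(-1)^j(\partial+\ell)^j\sigma^ja\,\partial^j,\qquad H=M_1(1).
\]
Then \eqref{normal} becomes $D=\sum_jM_j(a_j)$ with $b_j=\sigma^ja_j$. We write $a_j=a_j(D)$.

Let $E^*=w^{-1}E^\dagger w$ be the formal adjoint of an operator $E$, and put $E^{\rm s}=(E+E^*)/2$. The operators of the form \eqref{normal} are exactly those with $D^*=D$.

The operator $M_j(a)$ has height $\deg a$. Its top symbol has degree $2j$ if $\delta=2$, and degree $j$ otherwise. Top symbols of different terms therefore cannot cancel, and
\begin{equation}\label{height}
\hgt D=\max_j\deg a_j(D).
\end{equation}
In particular $H$ has height $0$, and its top symbol $\lambda_n$ is quadratic or linear in $n$. Following Perline \cite{Perline}, put
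\[
t=t_N=\tfrac12(\lambda_N+\lambda_{N+1}),\qquad X=(xH)^{\rm s}-tx,\qquad W_{l,k}=(X^lH^k)^{\rm s}.
\]

\begin{lmm}\label{infinity}
Fix $m$ and let $N$ be large. If $D=D^*$ has rational coefficients and order at most $2m$, and $DU_N\subset U_N$, then
\begin{equation}\label{expansion}
D=\sum_{l\ge1,\ k\ge0,\ l+k\le m}c_{l,k}W_{l,k}+D_0,\qquad\hgt D_0\le0,
\end{equation}
with constants $c_{l,k}$. In particular $\hgt D\le m$.
\end{lmm}

\begin{proof}
Let $l\ge1$, and consider the operators $E=E^*$ of order at most $2m$ and height at most $l$. By \eqref{height}, the coefficient of $x^{n+l}$ in $Ex^n$, as a polynomial in $n$, ranges over a space of dimension at most $m+1$.

For $E=(x^lH^k)^{\rm s}$ this coefficient is $(\lambda_n^k+\lambda_{n+l}^k)/2$. That is a polynomial of degree $k$ in
\[
u=\tfrac12(\lambda_n+\lambda_{n+l}),
\]
because $(\lambda_{n+l}-\lambda_n)^2$ is a polynomial of degree at most one in $u$. So the space consists of all polynomials in $u$ of degree at most $m$.

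Now let $l=\hgt D\ge1$. We have $l\le2m$ by the proof of Lemma \ref{finite}. The top symbol of $D$ vanishes at $n=N-l+1,\dots,N$, and for large $N$ these give $l$ distinct values of $u$. Hence $l\le m$.

The operators $H$ and $X$ preserve the space of rational functions of degree at most $N$, the latter by the choice of $t$. So does $W_{l,k}$. It has height $l$, and its top symbol has degree $l+k$ in $u$. For $0\le k\le m-l$ these top symbols therefore span the polynomials in $u$ of degree at most $m$ that vanish at the $l$ values above. Subtracting a combination of the $W_{l,k}$ lowers the height of $D$. The remainder still maps $U_N$ to rational functions of degree at most $N$, so the step can be repeated.
\end{proof}

\section{Commuting operators and recurrence relations}

The classical data are
\begin{equation}\label{classical}
\begin{array}{llll}
\text{Hermite:}&I=\R,&\sigma=1,&\wcl=e^{-x^2},\\
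\text{Laguerre:}&I=(0,\infty),&\sigma=x,&\wcl=x^\alpha e^{-x},\\
\text{Jacobi:}&I=(-1,1),&\sigma=1-x^2,&\wcl=(1-x)^\alpha(1+x)^\beta .
\end{array}
\end{equation}
The first theorem gives the consequences of the Slepian property on one set.

\begin{thm}\label{one}
Suppose that $(\mu,U)$ has the Slepian property of order $r$ on a Borel set $S$. After an affine change of $x$, the following hold for one line of \eqref{classical} and some $\Omega\in I$.
\begin{enumerate}
\item[(1)] Apart from finitely many atoms, $\mu$ is carried by $I$ and has the density
\begin{equation}\label{density}
w(x)=c_\pm\,|x-\Omega|^\gamma\,\frac{\wcl(x)}{\tau(x)^2}\qquad(x\gtrless\Omega).
\end{equation}
Here $c_\pm>0$ and $\tau$ is a polynomial, with $\tau=1$ if $U=\R[x]$. Up to a set of Lebesgue measure zero, $S\cap I$ is one of the two parts into which $\Omega$ divides $I$.
\item[(2)] For large $N$, every Slepian operator of order at most $r$ has even order $2k$, and its leading coefficient is a constant multiple of $\bigl(\sigma(x)(x-\Omega)\bigr)^k$.
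\item[(3)] The $P_n$ satisfy a recurrence \eqref{rec} with $1\le\deg\Theta\le r/2$.
\end{enumerate}
\end{thm}

The second theorem is the characterization.

\begin{thm}\label{main}
For a polynomial system $(\mu,U)$ the following are equivalent.
\begin{enumerate}
\item[(i)] It has the Slepian property, of some order, on two distinct half-lines $(-\infty,\Omega]$ and $(-\infty,\Omega']$.
\item[(ii)] It is bispectral.
\item[(iii)] Apart from finitely many atoms, $\mu$ has a positive density on an open interval $I$ and vanishes outside $I$. There is an $m$ such that, for every $N$ and all but finitely many $\Omega\in I$, there is a Slepian operator for $(N,(-\infty,\Omega])$ of order at most $2m$. This operator preserves $U$, commutes with $T$ on $U$, and is $(2m+1)$-diagonal in the basis $P_n$.
\end{enumerate}
\end{thm}

\begin{rem}
By Theorem \ref{one}(1), no polynomial system has the Slepian property on a compact interval interior to its support, whatever order is allowed. One half-line is not enough in (i), as the example in \S4 shows.
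\end{rem}

\begin{proof}[Proof of Theorem \ref{one}]
Let $D\in\EE$ be a Slepian operator of order $2k$ for a large $N$. Lemma \ref{pearson} applies to $\mu_1$ and $\mu_2$ with the same $\ell$. This $\ell$ is the logarithmic derivative of the density of $\mu$, so it is common to all members of $\EE$.

\medskip
\emph{Parts (1) and (2).} By Lemma \ref{infinity} and \eqref{height}, the polynomial $b_k$ has degree at most $k(\delta+1)$. By Lemma \ref{local}(c), it vanishes to order at least $k$ at each break of $\mu_1$ or $\mu_2$. So the two measures together have at most $\delta+1$ break points.

The densities of $\mu_1$ and $\mu_2$ are positive on two disjoint nonempty unions of components of $\R\setminus Z$. There is thus at least one break, and $\delta\ge0$.
\begin{itemize}
\item $(\delta=2)$ The density behaves like a power of $|x|$ at infinity, so finiteness of the moments makes both unions bounded. There are at least three breaks. There are exactly three only if the two measures occupy adjacent bounded intervals.
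\item $(\delta=1)$ Here $\ell$ has a nonzero limit at infinity, so the support is bounded on one side. There are at least two breaks. There are exactly two only if the measures occupy a bounded interval and an adjacent half-line.
\item $(\delta=0)$ There is one break, and the measures occupy complementary half-lines.
\end{itemize}
In each case we obtain an interval $I$ with $\delta$ finite ends, divided by a point $\Omega$. We now take $\sigma$ to be a polynomial of degree $\delta$ that vanishes at these ends. The count is exact, so $b_k$ is a constant multiple of $(\sigma(x)(x-\Omega))^k$. This is (2).

Since $b_k$ has no zero of order $2k$ or more, $\ell$ has only simple poles by Lemma \ref{local}(a). At each point $c$ other than a break, its residue is $-2g_c$ by Lemma \ref{local}(b). By Lemma \ref{local}(c), the density continues analytically through the points of $Z\cap I$ other than $\Omega$. Integrating $w'=\ell w$ gives \eqref{density}, with $\tau=\prod(x-c)^{g_c}$ taken over the points $c$ that are not breaks. This is (1).

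Lemma \ref{local} applies to every member of $\EE$, so we also have
\begin{equation}\label{divis}
a_j(E)\in(x-\Omega)^j\R[x]\qquad\text{for each }E\in\EE\text{ of order }2j .
\end{equation}

\medskip
\emph{Part (3).} Put $m=\lfloor r/2\rfloor$. Choose a basis of $\EE$ that consists of $1$ and operators $E_{j,i}$ of order $2j$, such that for each $j$ the polynomials $a_j(E_{j,i})$ are independent.

Let $D_N$ be Slepian operators with $N\to\infty$, so that $|t|=|t_N|\to\infty$. After adding a constant to $D_N$ and rescaling it, we may write
\[
D_N=\sum_{j,i}e_{j,i}(N)E_{j,i},\qquad\max_{j,i}|t^je_{j,i}(N)|=1 .
\]
Pass to a subsequence along which $t^je_{j,i}(N)\to e_{j,i}$. The operators $E_{j',i}$ with $j'>j$ contribute $O(1/t)$ to $t^ja_j(D_N)$. Hence
\[
t^ja_j(D_N)\longrightarrow f_j=\sum_ie_{j,i}\,a_j(E_{j,i}).
\]
Put $F(x,\eta)=\sum_{j=0}^mf_j(x)\eta^j$. By the choice of basis, $F$ is not constant. The polynomial $f_0=\lim D_N$ lies in $\EE$, so $f_0U\subset U$. By \eqref{divis},
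\begin{equation}\label{Q}
(x-\Omega)^j\ \text{divides}\ f_j\qquad(0\le j\le m).
\end{equation}
It remains to show that $f_0$ is nonconstant and of degree at most $m$.

For a rational function $a$, let $[a]$ be its polynomial part without the constant term. Define $\Phi_t(E)=\sum_jt^j[a_j(E)]\eta^j$ for $E=E^*$. By \eqref{height}, $\Phi_t$ vanishes on operators of height at most $0$.

The operator $W_{l,k}$ is a polynomial in $t$. Its coefficient of $t^i$ has order $2(l+k-i)$, with $a_{l+k-i}=(-1)^i\binom lix^l$. Hence
\[
t^{-l-k}\,\Phi_t(W_{l,k})\longrightarrow x^l(\eta-1)^l\eta^k\qquad(l\ge1).
\]
These limits are linearly independent. Apply $\Phi_t$ to the expansion \eqref{expansion} of $D_N$. The left side tends to $F(x,\eta)-F(0,\eta)$. So the numbers $t^{l+k}c_{l,k}$ converge, and $F(x,\eta)-F(0,\eta)$ is a combination of the limits above. Consequently
\begin{equation}\label{P}
F=\sum_{j=0}^mG_j(x)(\eta-1)^j,\qquad\deg G_j\le j .
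\end{equation}

Suppose a polynomial of degree $j$ in $\eta$ satisfies both \eqref{Q} and \eqref{P}. Its leading coefficient is then a constant multiple of $(x-\Omega)^j$. The powers of $(x-\Omega)(\eta-1)$ satisfy both conditions. By induction on the degree in $\eta$,
\[
F=Q\bigl((x-\Omega)(\eta-1)\bigr)
\]
for a polynomial $Q$ with $1\le\deg Q\le m$. Setting $\eta=0$ gives $f_0=Q(\Omega-x)$, and we take $\Theta=f_0$.
\end{proof}

Theorem \ref{main} needs two more lemmas, which count symmetric operators. The idea of obtaining a commuting operator from such a count is due to Casper and Yakimov \cite{CY}. Here no Darboux transformation is given in advance, so the count has to be derived from the operators that we already have.

For both lemmas, assume the following.
\begin{itemize}
\item Off a finite set $Z$, the measure $\mu$ has a density $w$ with $w'/w=\ell$ rational. The density is positive on an interval $I$ with $\delta$ finite ends and zero outside it, and $\sigma$ is a polynomial of degree $\delta$ that vanishes at these ends.
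\item $\Theta U\subset U$ for a nonconstant polynomial $\Theta$.
\end{itemize}
Then $\Theta$ acts on the finite-dimensional space $\R[x]/U$, so $U$ contains a nonzero ideal $\rho\R[x]$. Enlarge $\rho$ so that it vanishes on $Z$ and at the poles of $\ell$. Then enlarge $Z$ to the set of all real zeros of $\rho$. An operator preserving $U$ has its poles among the zeros of $\rho$.

Let $\FF$ be the algebra of operators $E$ with rational coefficients such that $E$ and $E^*$ preserve $U$ and are adjoint to each other on $U$ for $\mu$. Put
\[
J_k=\{a_k(E):\ E=E^*\in\FF\text{ of order at most }2k\}.
\]
By Lemma \ref{local}, $J_k\subset\R[x]$. For each $k$ there is an $n_k$ such that
\begin{equation}\label{conductor}
M_k(a)\in\FF\qquad\text{for all }a\in\rho^{n_k}\R[x].
\end{equation}
Indeed, for large $n_k$ such an operator maps $\R[x]$ into $\rho\R[x]$, and it produces no boundary terms. Thus each $J_k$ has finite codimension in $\R[x]$.

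\begin{lmm}\label{fill}
Suppose $D=D^*\in\FF$ has order $2m\ge2$ and $a_m(D)=e^m$, where $e=1$ or $e=x-\Omega$ with $\Omega\in I$. Then $J_k\supset e^k\R[x]$ for all large $k$.
\end{lmm}

\begin{proof}
Put $A=\sigma e$, which has simple zeros, and $h=A\xi^2$. The principal symbol of $D$ is $h^m$. Let $E=E^*\in\FF$ have order at most $2k$ and $a_k(E)=e^kf$, so that its symbol is $fh^k$. The double commutator $[D,[D,E]]$ is a symmetric member of $\FF$. Up to sign, its symbol is the Poisson bracket
\[
\{h^m,\{h^m,fh^k\}\}=2m^2h^{k+2m-1}\,\DD f,\qquad\DD f=2Af''+A'f'.
\]
So the spaces $V_k=\{f\in\R[x]:e^kf\in J_k\}$ satisfy
\[
\DD V_k\subset V_{k+2m-1},\qquad V_k\supset\rho^{n_k}\R[x].
\]

At a zero $c$ of $\rho$, the operator $\DD$ lowers an order of vanishing $s$ by exactly $2$ if $A(c)\ne0$ and $s\ge2$. It lowers it by exactly $1$ if $A(c)=0$ and $s\ge1$. Hence, for fixed $k_0$ and all large $n$, every order of vanishing at $c$ occurs in $\DD^n(\rho^{n_{k_0}}\C[x])$. By the Chinese remainder theorem the zeros of $\rho$ can be treated independently, so
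\[
\DD^n\bigl(\rho^{n_{k_0}}\R[x]\bigr)+\rho^{M}\R[x]=\R[x]\qquad\text{for every }M .
\]
Thus $V_{k_0+n(2m-1)}=\R[x]$ for all large $n$. Let $k_0$ run from $0$ to $2m-2$.
\end{proof}

\begin{lmm}\label{count}
Let $\FF(m,b)$ be the space of $E=E^*\in\FF$ of order at most $2m$ and height at most $b$. If $\kappa=\sum_{k\ge0}\codim J_k$ is finite, then
\[
\dim\FF(m,b)\ge(m+1)(b+1)-\kappa\qquad(m,b\ge0).
\]
\end{lmm}

\begin{proof}
Fix $m$, and first let $b$ be large. For $k\le m$, the polynomials in $J_k$ of degree at most $b$ form a space of dimension $b+1-\codim J_k$. This space is spanned by multiples of $\rho^{n_k}$ and by a fixed finite set. By \eqref{conductor} and \eqref{height}, each of these polynomials is $a_k(E)$ for some $E\in\FF(k,b)$. Summing over $k$ gives the inequality for large $b$.

By \eqref{height}, lowering $b$ by one imposes at most $m+1$ linear conditions. So the inequality holds for all $b\ge0$.
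\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (iii)$\Rightarrow$(i) is immediate.
\begin{itemize}
\item (i)$\Rightarrow$(ii). Theorem \ref{one} gives the recurrence and both assumptions made above. It also shows that the dividing points for the two half-lines are $\Omega$ and $\Omega'$. By Lemma \ref{finite} and Theorem \ref{one}(2), $\FF$ contains operators to which Lemma \ref{fill} applies with $e=x-\Omega$ and with $e=x-\Omega'$. These two polynomials are coprime, so $J_k=\R[x]$ for large $k$, and $\kappa$ is finite.

By Lemma \ref{count}, $\dim\FF(\kappa+1,0)\ge2$. This space therefore contains a nonconstant operator $\Lambda$. It is symmetric and preserves every $U_n$, so each $P_n$ is an eigenfunction of $\Lambda$.

\item (ii)$\Rightarrow$(iii). Let $\Lambda$ be a nonconstant operator with the $P_n$ as eigenfunctions. It has rational coefficients by Cramer's rule. It preserves $U$, is $\mu$-symmetric, and has height at most $0$. Apply Lemmas \ref{pearson} and \ref{local} with $\nu=\mu$, and let $2k$ be the order of $\Lambda$.

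By \eqref{height} we have $\deg b_k\le k\delta$. So $\delta\ge0$ and $\mu$ has at most $\delta$ breaks. As before, finiteness of the moments requires at least $\delta$ breaks. Hence the density is positive exactly on an interval $I$ with $\delta$ finite ends, off a finite set. Choose $\sigma$ accordingly; then $a_k(\Lambda)$ is a nonzero constant. By Lemma \ref{local}(a) and (c), the density is meromorphic on $I$. Being integrable, it has no poles there, and by Lemma \ref{local}(b) it has no zeros. Lemma \ref{fill} with $e=1$ shows that $\kappa$ is finite.

Let $\Omega\in I\setminus Z$ and $\mu_1=\mu|_{(-\infty,\Omega]}$. Impose on $D\in\FF(m,m)$ the conditions
\begin{equation}\label{cond}
\ord_\Omega a_j(D)\ge j\quad(1\le j\le m),\qquad
\langle DP_n,P_k\rangle_\mu=0\quad(n\le N<k\le n+m).
\end{equation}
Each group has at most $m(m+1)/2$ linear conditions. The second group gives $DU_N\subset U_N$. The first makes \eqref{B} vanish at $\Omega$.

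Consider the skew form $\beta(f,g)=\langle Df,g\rangle_{\mu_1}-\langle f,Dg\rangle_{\mu_1}$ on $U$. Any $f\in\rho\R[x]$ is a sum $f_1+f_2$ of members of $\rho\R[x]$, where $f_1$ vanishes to a high order at the points of $Z$ below $\Omega$, and $f_2$ at those above $\Omega$. Integration by parts below $\Omega$ gives $\beta(f_1,g)=0$. Since $D$ is $\mu$-symmetric, $\beta(f_2,g)$ is minus the corresponding integral above $\Omega$, which vanishes in the same way.

So $\beta$ is a form on $U/\rho\R[x]$. Requiring $\beta=0$ costs at most $\kappa'=(\deg\rho)^2$ further conditions, independently of $m$. By Lemma \ref{count}, the solutions form a space of dimension at least
\begin{equation}\label{dimension}
(m+1)^2-\kappa-m(m+1)-\kappa'=m+1-\kappa-\kappa' .
\end{equation}
For $m=\kappa+\kappa'+1$ this space contains a nonconstant $D$, which is a Slepian operator. It is $(2m+1)$-diagonal, being symmetric and of height at most $m$. Finally, for $f\in U$ and $g\in U_N$,
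\[
\langle TDf,g\rangle_\mu=\langle Df,g\rangle_{\mu_1}=\langle f,Dg\rangle_{\mu_1}=\langle Tf,Dg\rangle_\mu=\langle DTf,g\rangle_\mu ,
\]
so $TD=DT$ on $U$.\qedhere
\end{itemize}
\end{proof}

The matrix of $T$ on $U_N$ is the Gram matrix $(\langle P_n,P_k\rangle_{\mu_1})$. So (iii) also provides a band matrix that commutes with this full matrix.

\section{Commuting operators for the classical families and the XOPs}

\paragraph{Ordinary orthogonal polynomials}
Theorem \ref{one} gives the converse of Gr\"unbaum's theorem \cite{Gr}, for operators of any order.

\begin{cor}\label{ordinary}
Suppose that $(\mu,\R[x])$ has the Slepian property on two distinct half-lines $(-\infty,\Omega]$ and $(-\infty,\Omega']$. Then, up to an affine change and a constant factor, $\mu$ is one of the weights \eqref{classical} plus possible atoms at the ends of $I$. Among measures without atoms, the property holds exactly for the Hermite, Laguerre and Jacobi weights.
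\end{cor}

\begin{proof}
Formula \eqref{density} holds with $\tau=1$ for both $\Omega$ and $\Omega'$. Hence $\gamma=0$ and $c_+=c_-$.

Let $z$ be a real point that is not an end of $I$. By Theorem \ref{one}(2), one of the two half-lines provides a Slepian operator $D\in\EE$, of order $2k$, whose leading coefficient does not vanish at $z$. The coefficients of $D$ are polynomials, and the density is analytic near $z$. Take a polynomial $g$ with $g(z)\ne0$ that vanishes to a high order at the other points of $Z$, and let $f=(x-z)^{2k}g$. Then
\[
0=\langle Df,g\rangle_\mu-\langle f,Dg\rangle_\mu=\mu(\{z\})\,g(z)\,(Df)(z),
\]
and $(Df)(z)\neq0$. So there is no atom at $z$.

Conversely, the classical polynomials are bispectral, so Theorem \ref{main} applies to them.
\end{proof}

For $U=\R[x]$ the recurrence is automatic. Theorem \ref{main} then says that the measures with the Slepian property on two half-lines are exactly the positive solutions of the Bochner--Krall problem. That problem was treated for compact support by Kwon and Lee \cite{KL} and in general by Castillo and Shapiro \cite{CS}. Their results are not used here, and we claim no novelty for the description of those solutions.

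The extra factor in \eqref{density} does occur. Take $U=\R[x]$, $\tau=1$, and any $\gamma>-1$ and $c_\pm>0$. Consider
\[
D=-w^{-1}\partial\,\sigma(x)(x-\Omega)w\,\partial-\epsilon_Nx,
\]
where
\[
\epsilon_N=2N\ \ \text{(Hermite)},\qquad\epsilon_N=N\ \ \text{(Laguerre)},\qquad\epsilon_N=N(N+\alpha+\beta+\gamma+2)\ \ \text{(Jacobi)}.
\]
This operator has polynomial coefficients and height $1$, and its top symbol vanishes at $N$. It is symmetric on each side of $\Omega$, because $\sigma(x)(x-\Omega)w$ vanishes at $\Omega$ and at the ends of $I$. So it is a Slepian operator for $(-\infty,\Omega]$. If $\gamma\ne0$ or $c_+\ne c_-$, the system is not bispectral, by Theorem \ref{main} and Corollary \ref{ordinary}.

\paragraph{$X_j$-Hermite, Laguerre and Jacobi polynomials}
The families of types 1, 2 and 3 in \cite{MT} are spanned by the polynomials
\[
A_0\bigl(\tau p_n'-(\tau'+\theta\tau)p_n\bigr),
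\]
together with the constants in type 3. Here the $p_n$ are classical and $A_0$ divides $\sigma$. The seed function is $\tau\exp\int\theta$, where $\theta$ is regular away from the ends of $I$. The weight is $\wcl/\tau^2$, with shifted parameters. We take parameter values for which $\tau$ has degree $j$, has no zero in the closure of $I$, and $j$ degrees are missing.

The zeros $c$ of $\tau$ are simple, since the seed function solves a second-order equation that is regular at $c$. Differentiation shows that each polynomial $f$ above satisfies
\[
f'(c)=k_cf(c),\qquad k_c=\bigl(A_0'/A_0+\theta+\tau''/\tau'\bigr)(c).
\]
In type 3 the equation for the seed gives $k_c=0$, so the constants satisfy these conditions too. Comparing codimensions, we find
\begin{equation}\label{U}
U=\{f\in\R[x]:\ f'(c)=k_cf(c)\text{ at each zero }c\text{ of }\tau\}.
\end{equation}
The next theorem uses only this description, so it also covers multi-indexed families of the same form.

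\begin{thm}\label{sharp}
Let $\tau$ be a real polynomial of degree $j$ with simple zeros, none of them in the closure of $I$. Let $d\mu=\wcl\tau^{-2}dx$ on $I$, and let $U$ be of the form \eqref{U}, of codimension $j$. Suppose that the $P_n$ are eigenfunctions of a second-order operator. Fix $\Omega\in I$ and $S=(-\infty,\Omega]$.
\begin{enumerate}
\item[(1)] For every $N$ there is a Slepian operator of order at most $2j+2$ that is $(2j+3)$-diagonal.
\item[(2)] For all large $N$ the least order of a Slepian operator is exactly $2j+2$. The operator of this order is unique up to $D\mapsto c_1D+c_2$, and its leading coefficient is proportional to $\bigl(\sigma(x)(x-\Omega)\bigr)^{j+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{U}, $\Theta U\subset U$ holds if and only if $\tau$ divides $\Theta'$. So $J_0$ has codimension $j$, and its nonconstant members have degree at least $j+1$.

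(1) Normalize the second-order operator $\Lambda$ so that $a_1(\Lambda)=1$. This is possible by the proof of Theorem \ref{main}. For $\Theta\in J_0$, the operators $(\Theta\Lambda)^{\rm s}$ and $[\Lambda,[\Lambda,\Theta]]$ show that $J_1$ contains $\Theta$ and $2\sigma\Theta''+\sigma'\Theta'$. For $\Theta=\tau^3g$, the derivative of the latter at a zero $c$ of $\tau$ is
\[
12\,\sigma(c)\tau'(c)^3g(c).
\]
These values can be prescribed freely, so $J_1=\R[x]$. The operators $(E\Lambda^{k-1})^{\rm s}$, with $E$ of order two, then give $J_k=\R[x]$ for all $k\ge1$. Hence $\kappa=j$.

We may take $\rho=\sigma\tau^2$, so that $Z\cap I$ is empty. The conditions \eqref{U} do not involve the ends of $I$. Every $f\in U$ is therefore a sum $f_1+f_2$ in $U$, where $f_1$ vanishes to a high order at the lower end and $f_2$ at the upper end, whenever these ends are finite. As in the proof of Theorem \ref{main}, \eqref{cond} now implies $\beta=0$. So \eqref{dimension} holds with $\kappa'=0$, and we can take $m=j+1$.

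(2) Suppose there were Slepian operators of order less than $2j+2$ for infinitely many $N$. Theorem \ref{one}(3) would give a nonconstant member of $J_0$ of degree at most $j$, which is impossible.

By Theorem \ref{one}(2), two Slepian operators of order $2j+2$ have proportional leading coefficients of the stated form when $N$ is large. A suitable difference of them has lower order, and so must be a constant.
\end{proof}

Normalize these operators as in the proof of Theorem \ref{one}(3). Each of their limits as $N\to\infty$ is multiplication by a nonconstant member of $J_0$ of degree at most $j+1$, that is, by $c_1\int\tau\,dx+c_2$ with $c_1\neq0$. The recurrence \eqref{MT} is thus recovered from the commuting operator. For the first cases the least orders are as follows.
\begin{itemize}
\item $X_1$-Laguerre and $X_1$-Jacobi: order $4$, corresponding to the $5$-term recurrence.
\item $X_2$-Hermite, Laguerre and Jacobi: order $6$, corresponding to the $7$-term recurrence. In the Hermite case $\tau=x^2+\frac12$, the leading coefficient is $(x-\Omega)^3$, and the limit is $x^3+\frac32x$ up to normalization.
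\end{itemize}

\section{Concluding Remarks}

For polynomial systems with finitely many missing degrees, the commutation found by Slepian, Landau and Pollak is equivalent to bispectrality. Each half of bispectrality has its own source. Varying the band limit $N$ produces the recurrence relation, and a second time limit $\Omega$ then produces the differential equation. For the $X_j$ polynomials the order of the commuting operator is fixed by the length of the shortest recurrence.

The proofs use polynomials in an essential way, through Lemmas \ref{finite} and \ref{infinity}. We have not proved the analogous converse for general Sturm--Liouville expansions, or for systems with infinitely many missing degrees. Nor have we treated the case in which only the Gram matrix is assumed to commute with a band matrix, where difference operators must also be allowed.

\end{document}
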